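\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\sigma}
\newcommand{\ba}{\bar\alpha}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\oW}{\overline W}
\newcommand{\uW}{\underline W}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Optimal Time Regularity for Non-Local Equations]{Optimal Time Regularity for Non-Local, Fully Non-Linear Parabolic Equations of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove H\"older estimates for the time derivative of viscosity solutions of non-convex, non-local parabolic equations of order $\s\in(0,2)$ with kernels depending on space and time. For $\s<1$ they go beyond the Krylov--Safonov exponent, and for $\s\le 1/2$ the time derivative is Lipschitz in time. Matching examples determine the best time regularity that holds for all ellipticity constants.
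\end{abstract}
\subjclass{35B45, 35B65, 35K55, 35R09}
\keywords{Regularity in time, non-local Isaacs equations, time-dependent kernels, optimal exponents}

\maketitle

\section{Introduction}

The expected payoff of a jump process of order $\s\in(0,2)$ solves a linear parabolic equation $u_t=L_Ku$, where
\[
L_Ku(x,t)=(2-\s)\int_{\R^n}\delta u(x,t;z)\frac{K(x,t,z)}{|z|^{n+\s}}\,dz,\qquad 0<\lambda\le K\le\Lambda,
\]
and $\delta u$ is the increment $u(x+z,t)-u(x,t)$, suitably compensated when $\s\ge1$. If two players compete in choosing the kernel, $L_K$ is replaced by
\[
Iu=\inf_i\sup_j L_{K_{ij}}u .
\]
This is the model for the uniformly elliptic operators defined in Section \ref{sec:prelim}. Neither convexity of $I$ nor regularity in $z$ is assumed. The model operator is \emph{of class $C^\kappa$} when its kernels are uniformly $\kappa$-H\"older in $(x,t)$ for the parabolic distance $\max\{|x-y|,|t-s|^{1/\s}\}$.

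The regularity theory of L.~Caffarelli and L.~Silvestre \cite{CS} was carried over to parabolic equations by H.~Chang-Lara and G.~D\'avila \cite{CD1,CD2} and by R.~Schwab and L.~Silvestre \cite{SS}. It provides a H\"older estimate with a small exponent $\ba$, the Krylov--Safonov exponent. For translation-invariant equations with rough symmetric kernels, J.~Serra \cite{Se} reached every parabolic exponent below $\min\{\s,1+\alpha\}$, for some $\alpha>0$.

These estimates do not bound $u_t$, which responds at once to changes in the exterior data. H.~Chang-Lara and D.~Kriventsov \cite{CK} proved, for $\s\in(1,2)$ and $\gamma<\ba$, that classical solutions satisfy $u_t\in C^{0,\gamma}$ if the right-hand side and the exterior data are $C^{0,\gamma/\s}$ in time. Their operator has to be independent of $t$, and their exponent is limited by $\ba$. We determine how far these two restrictions can be lifted. Below, $Q_1=B_1\times(-1,0]$, $\cC_{1/2}=B_{1/2}\times(-1/2,0]$, and H\"older norms refer to the parabolic distance.

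\begin{theorem}\label{thm:intro}
Let $\s\in(0,2)$ and
\[
0<\gamma<\min\{\s,\ \ba+(1-\s)^+\},\qquad \kappa=\max\{\gamma,\ \s-1\}.
\]
Let $I$ be uniformly elliptic of order $\s$ and of class $C^\kappa$, with $I0=0$. Let $u$ be a bounded, continuous viscosity solution of
\begin{equation}\label{eq:problem}
u_t-Iu=f\ \text{ in } Q_1,\qquad u=g\ \text{ on }(\R^n\setminus B_1)\times[-1,0],
\end{equation}
with $f,g\in C^{0,\gamma}$. Then $u_t$ exists at every point of $Q_1$, and
\[
\|u_t\|_{C^{0,\gamma}(\cC_{1/2})}\le C\big(\|u\|_{L^\infty}+\|f\|_{C^{0,\gamma}}+\|g\|_{C^{0,\gamma}}\big).
\]
The constant depends on $n,\s,\lambda,\Lambda,\gamma$ and the H\"older constant of $I$. It stays bounded as $\s\to2$.
\end{theorem}

For $\s\le1/2$ every time exponent $\gamma/\s<1$ is allowed, whatever the ellipticity constants. The endpoint holds as well.

\begin{theorem}\label{thm:lip}
Let $\s\le1/2$, and let $I$, $f$ and $g$ in \eqref{eq:problem} be Lipschitz in $(x,t)$. Then $u_t$ is Lipschitz in $t$ on $\cC_{1/2}$, with constant $C(\|u\|_{L^\infty}+\|f\|_{W^{1,\infty}}+\|g\|_{W^{1,\infty}})$.
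\end{theorem}

The numbers $\s-1$, $(1-\s)^+$ and $1/2$ cannot be improved, and the regularity in $x$ cannot be dropped.

\begin{theorem}\label{thm:sharp}
The following hold in every dimension $n\ge1$.
\begin{enumerate}
\item[(a)] Let $\s>1/2$ and $(1-\s)^+<\gamma<\s$. There are a uniformly elliptic $I$ independent of $(x,t)$ and a solution of \eqref{eq:problem}, with $f=0$ and $g$ Lipschitz, such that $u_t(0,\cdot)\notin C^{0,\gamma/\s}(-1/2,0)$.
\item[(b)] Let $\s>1$, $0<\kappa<\s-1$ and $(1+\kappa)/\s<\nu\le1$. There are a uniformly elliptic $I$ of class $C^\kappa$, independent of $x$, and a solution of \eqref{eq:problem}, with $f=0$ and $g\in C^{0,1}$, such that $u(0,\cdot)\notin C^{0,\nu}(-1/2,0)$.
\item[(c)] For every $\s\in(0,2)$ and $M>0$ there are a kernel $K=1+tk(x,z)$ with $|k|\le1/2$ and a smooth solution of \eqref{eq:problem} with $I=L_K$, such that $|u|,|f|,|f_t|,|g_t|\le1$ and $u_t(0,0)\ge M$.
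\end{enumerate}
\end{theorem}

Together with the more detailed Theorem \ref{thm:main}, these statements give a single formula. If $I$, $f$ and $g$ are of class $C^\kappa$ with $0<\kappa<\min\{\s,1\}$, then $u$ is $C^{\nu}$ in time for
\[
\nu=\frac{\min\{\s,1\}+\min\{\kappa,|\s-1|\}}{\s},
\]
and no larger exponent is valid for all ellipticity constants. The upper bound comes from (a), (b) and the elementary example $u=(t+1/4)_+^{1+\kappa/\s}$, $f=u_t$.

We now place these results among earlier ones. For \emph{concave} equations, H.~Dong and H.~Zhang \cite{DZ} proved Schauder estimates, including $u_t\in C^{0,\gamma}$, for $C^\gamma$ kernels and small $\gamma$; see \cite{DJZ} for Dini kernels. Part (b) shows that this fails without concavity when $\s>1$. For Isaacs equations in the whole space, Lipschitz bounds in time are known for Lipschitz coefficients and sufficiently regular initial data \cite{BCJ}. The spatial estimates obtained along the way are of the type found in \cite{Kri,Se,SS}, and we derive them because we need them for variable, non-symmetric kernels. Part (a) is a non-local relative of the example of L.~Caffarelli and U.~Stefanelli \cite{CSt}. It shows in particular that the exponent in \cite{CK} has to be small.

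As in \cite{CK}, we apply the Krylov--Safonov estimate to increments of $u$ and control short increments by longer ones. The difficulty is that, for a variable operator, the equation of an increment contains $\int|\delta u|\,|z|^{-n-\s}dz$, which can be unbounded. Lemma \ref{lem:key} resolves this by showing that a relative change of size $d$ in the operator costs no more than a translation of length $d$. Absorbing the oscillation of the coefficients by ellipticity is an idea of H.~Ishii and P.-L.~Lions \cite{IL}. We implement it by comparing the jump $z$ with the jump $(1-k)z$, a simple coupling of L\'evy measures in the spirit of \cite{GMS}. Related second-order arguments appear in \cite{Kry}, where $C^{1,\alpha}$ estimates are used to weaken the assumptions on the coefficients, and in \cite{KK}, where time increments are estimated by doubling variables. For $\s<1$ we pass the exponent $\ba$ by iterating in space, where a derivative has order $1>\s$, and then using the equation to transfer the gain to $u_t$.

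\subsection{Applying the Main Result}

The estimates hold for \emph{every} viscosity solution, so no comparison principle or approximation is needed in order to use them. Theorem \ref{thm:main} covers
\[
u_t=\inf_i\sup_j\big\{L_{K_{ij}}u+b_{ij}(x,t)\cdot Du+f_{ij}(x,t)\big\}
\]
with $K_{ij},b_{ij}$ uniformly $C^\kappa$ and $f_{ij}$ uniformly $C^\gamma$. The drifts must vanish if $\s<1$, and we take the kernels even in $z$ if $\s=1$. Part (c) of that theorem recovers the estimate of \cite{CK} for bounded solutions, which needs no regularity in $x$, for all $\s\in(0,2)$. We do not determine the least regularity in $x$ that a time-dependent operator must have, nor the best exponents for fixed $\lambda,\Lambda$.

Section \ref{sec:prelim} contains the definitions and the precise statement, which is proved in Section \ref{sec:main}. Theorem \ref{thm:lip} is deduced in Section \ref{sec:app}, and Theorem \ref{thm:sharp} is proved in Section \ref{sec:ex}. Three auxiliary results are left to the appendix.

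\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $X=(x,t)$, $Y=(y,s)$ and $|X|=\max\{|x|,|t|^{1/\s}\}$. The cylinders are $Q_r(X)=B_r(x)\times(t-r^\s,t]$, $Q_r=Q_r(0)$ and $\cC_r=B_r\times(-r,0]$. We set
\begin{align*}
d\mu&=(2-\s)|z|^{-n-\s}dz, &\|a\|&=\int_{\R^n}|a|\,d\mu,\\
\|h\|_{L^1_\s}&=\int_{\R^n}|h(y)|\min\{1,|y|^{-n-\s}\}\,dy, &\|w\|_*&=\sup_{-2\le t\le0}\Big(\sup_{B_4}|w(\cdot,t)|+\|w(\cdot,t)\|_{L^1_\s}\Big),
\end{align*}
and $\|w\|_{X,R}=\|w(x+R\,\cdot,t+R^\s\cdot)\|_*$. The norm of $C^{0,\gamma}(E)$ is $\sup_E|u|+\sup_{X,Y\in E}|u(X)-u(Y)|/|X-Y|^\gamma$. A constant is \emph{universal} if it depends only on $n,\s,\lambda,\Lambda$.

Solutions are continuous on a closed strip $\R^n\times[t_1,t_2]$. They are bounded, except that for $\s>1$ we may add a linear function of $x$. In particular $t\mapsto u(\cdot,t)\in L^1_\s$ is continuous.

\subsection{Non-local Uniformly Elliptic Operators}

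For $p\in\R^n$ let
\[
\delta^pu(X;z)=\begin{cases}u(x+z,t)-u(X)&\text{if }\s<1,\\ \frac12\big(u(x+z,t)+u(x-z,t)\big)-u(X)&\text{if }\s=1,\\ u(x+z,t)-u(X)-p\cdot z&\text{if }\s>1.\end{cases}
\]
We drop $p$ when it equals $Du(X)$ or plays no role. For $a\in L^1(\mu)$ the extremal operators are
\[
\cM^+(p,a)=\Lambda_0|p|+\int(\Lambda a^+-\lambda a^-)\,d\mu,\qquad \cM^-(p,a)=-\cM^+(-p,-a),
\]
where $\Lambda_0=\Lambda$ if $\s\ge1$ and $\Lambda_0=0$ if $\s<1$.

\begin{definition}
An operator on a cylinder $\Omega$ is a function $F:\Omega\times\R^n\times L^1(\mu)\to\R$. It acts by $Fu(X)=F(X,Du(X),\delta u(X;\cdot))$. It is \emph{uniformly elliptic} if
\[
F(X,p,a)-F(X,q,b)\le\cM^+(p-q,a-b).
\]
It is \emph{of class $C^\kappa$}, with H\"older constant $A$, if
\[
|F(X,p,a)-F(Y,p,a)|\le A|X-Y|^\kappa(|p|+\|a\|).
\]
It is \emph{Lipschitz} if this holds with $|x-y|+|t-s|$ in place of $|X-Y|^\kappa$.
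\end{definition}

For $\s<1$ a uniformly elliptic operator does not depend on $p$, and $|p|$ may be omitted from all such bounds. For $\s>1$ the linear operators of \cite{CK} belong to this class after enlarging $\Lambda$.

\begin{definition}
A smooth $\varphi$ touches $u$ from above at $X$ if $\varphi(X)=u(X)$ and $\varphi\ge u$ in some $Q_r(X)$. We say that $u_t\le Fu$ in $\Omega$ in the viscosity sense if, whenever this happens at $X\in\Omega$, the function $a=\delta^{D\varphi(X)}u(X;\cdot)$ lies in $L^1(\mu)$ and $\varphi_t(X)\le F(X,D\varphi(X),a)$. Supersolutions are defined symmetrically, and a solution is both.
\end{definition}

It is more common to replace $u$ by $\varphi$ in a small ball before evaluating $F$. The two definitions agree, by monotonicity in one direction and by shrinking the ball in the other; see \cite[Lemma 3.3]{CS} and \cite[Section 2]{CD2}. A solution is \emph{classical} if it is $C^1$ in $t$, locally $C^{\s+\epsilon}$ in $x$, and satisfies the equation pointwise.

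Let $u_t=Fu$, $0<R\le1$, $S>0$, $c\in\R$ and $p_0\in\R^n$, with $p_0=0$ unless $\s>1$. Then $S^{-1}\big(u(x+Ry,t+R^\s s)-Rp_0\cdot y-c\big)$ solves the equation with operator
\begin{equation}\label{eq:scaling}
\tilde F(Y,p,a)=R^\s S^{-1}F\big((x+Ry,t+R^\s s),\,p_0+Sp/R,\,Sa(\cdot/R)\big).
\end{equation}
Since $\|a(\cdot/R)\|=R^{-\s}\|a\|$, this operator is uniformly elliptic with the same constants.

The only regularity result that we quote is the following case of \cite[Theorem 6.1]{SS}. Its constants are uniform for $\s\in[3/2,2)$.

\begin{theorem}[Weak Harnack Inequality]\label{thm:WH}
There are universal $\epsilon,C>0$ with the following property. If $W\ge0$ in $\R^n\times[-1,0]$ and $W_t\ge\cM^-W-M$ in $Q_1$, with $M\ge0$, then
\[
\Big(\int_{B_{1/4}\times[-1,-2^{-\s}]}W^\epsilon\Big)^{1/\epsilon}\le C\Big(\inf_{Q_{1/4}}W+M\Big).
\]
\end{theorem}

The usual passage to a H\"older estimate tolerates a gap between the subsolution and the supersolution. The details are in the appendix.

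\begin{theorem}[Krylov--Safonov]\label{thm:KS}
There are universal $\ba\in(0,\min\{\s,1\}/4]$ and $C$ with the following property. Suppose that $-M\le\uW\le\oW\le M$ and $\oW-\uW\le\eta$ in $\R^n\times[-1,0]$, and that
\[
\oW_t\le\cM^+\oW+M,\qquad \uW_t\ge\cM^-\uW-M\qquad\text{in }Q_1 .
\]
Then $\sup_{Q_\rho}\oW-\inf_{Q_\rho}\uW\le CM\rho^{\ba}+\eta$ for all $\rho\in(0,1]$.
\end{theorem}

This fixes $\ba$. If a single function $w$ satisfies both differential inequalities, we take $\oW=\uW=\zeta w$ with a cutoff $\zeta$ and obtain the familiar estimate
\begin{equation}\label{eq:KS}
\osc_{Q_\rho}w\le C\rho^{\ba}(\|w\|_*+M).
\end{equation}

\subsection{Precise Statement of the Main Theorem}

\begin{theorem}\label{thm:main}
Let $\s\in(0,2)$, $\kappa\in(0,1]$ and $\gamma\in[0,\kappa]$. Let $F$ be uniformly elliptic on $Q_1$, with $|F(X,0,0)|\le B$ and
\begin{equation}\label{eq:F}
|F(X,p,a)-F(Y,p,a)|\le A|X-Y|^\kappa(|p|+\|a\|)+B|X-Y|^\gamma .
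\end{equation}
Let $u$ be a viscosity solution of $u_t=Fu$ in $Q_1$ with $|u|\le B$ in $\R^n\times[-1,0]$, and let $g$ be its restriction to $\{|x|\ge1\}$.
\begin{enumerate}
\item[(a)] If $0<\beta<\min\{\s,\,1+\ba+\kappa\}$, then $|u(x,t)-u(x,s)|\le CB|t-s|^{\beta/\s}$ in $\cC_{1/2}$. Here $\gamma=0$ is allowed.
\item[(b)] If $\|g\|_{C^{0,\gamma}}\le B$ and
\[
0<\gamma<\min\{\s,\ \ba+(1-\s)^+,\ \ba+\kappa+1-\s\},
\]
then $u_t$ exists in $Q_1$ and $\|u_t\|_{C^{0,\gamma}(\cC_{1/2})}\le CB$.
\item[(c)] If $A=0$, $0<\gamma<\ba$ and $u$ is classical, then the conclusion of (b) holds even if \eqref{eq:F} and the H\"older condition on $g$ are assumed only for $x=y$.
\end{enumerate}
The constants depend on $n,\s,\lambda,\Lambda,A$ and the exponents.
\end{theorem}

Theorem \ref{thm:intro} is part (b) with $F=I+f$, because there $\kappa+1-\s\ge(1-\s)^+$.

\section{Proof of the Main Theorem}\label{sec:main}

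We begin with the comparison of solutions of two nearby equations.

\begin{lemma}[Diminish of Oscillation]\label{lem:key}
Given $A\ge1$ there are $d_0\in(0,1/2]$ and $C$, depending on $A$ and universal constants, with the following property. Let $u_t=Fu$ and $v_t=Gv$ in $\cC_2$, with $F,G$ uniformly elliptic. Let $0<d\le d_0$ and $\eta>0$ satisfy
\begin{enumerate}
\item[(i)] $|F(X,p,a)-G(Y,p,a)|\le Ad(|p|+\|a\|)+\eta$ for $X,Y\in\cC_2$ with $|x-y|\le d$;
\item[(ii)] $\|v(\cdot+e,\cdot)-v\|_*\le\eta$ for $|e|\le d$;
\item[(iii)] $d\int_{|z|>1}|v(y+z,s)-v(Y)|\,d\mu\le\eta$ for $Y\in\cC_2$.
\end{enumerate}
Then, for all $\rho\in(0,1]$,
\[
\osc_{Q_\rho}(u-v)\le C\rho^{\ba}\|u-v\|_*+C\eta .
\]
\end{lemma}

\begin{proof}
Put $w=u-v$, $N=3\eta/d^2$ and $P(X)=N|x|^2+Lt^2$. For $X\in\bar B_3\times[-1,0]$ define
\[
v_-(X)=\min\big\{v(Y)+P(X-Y):\ Y\in\bar B_4\times[-2,0]\big\}.
\]
This function is continuous and $v_-\le v$. Fix $L$ so large that every minimizer satisfies $|t-s|\le1/2$ and
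\begin{equation}\label{eq:L}
\sup_{B_4}|v(\cdot,t)-v(\cdot,s)|+\|v(\cdot,t)-v(\cdot,s)\|_{L^1_\s}\le\eta .
\end{equation}
Using (ii) along the segment from $x$ to $y$, we get
\[
N|x-y|^2\le v(X)-v(Y)\le\eta\big(1+\lceil|x-y|/d\rceil\big).
\]
This forces $|x-y|<d$, and then $v-v_-\le2\eta$.

Take $\zeta\in C_c^\infty(B_3)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_2$, and let $\oW=\zeta(u-v_-)$. Then $\zeta w\le\oW\le\zeta w+2\eta$. We claim that
\begin{equation}\label{eq:claim}
\oW_t\le\cM^+\oW+C(\|w\|_*+\eta)\quad\text{in }Q_1 .
\end{equation}

Let $\varphi$ touch $\oW$ from above at $X\in Q_1$, and let $Y\in\cC_2$ be a minimizer for $X$. Set $p=D\varphi(X)$ and $q=2N(x-y)$, so that $|q|\le6\eta/d$. The function $\varphi+v(Y)+P(\cdot-Y)$ touches $u$ from above at $X$, and $v_-(X)-P(X-\cdot)$ touches $v$ from below at $Y$. Hence $a=\delta^{p+q}u(X;\cdot)$ and $b=\delta^qv(Y;\cdot)$ lie in $L^1(\mu)$. Subtracting the two viscosity inequalities gives
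\begin{equation}\label{eq:sub}
\varphi_t(X)\le F(X,p+q,a)-G(Y,q,b).
\end{equation}
Split $a=c+\tilde a$, where $c=\delta^p\oW(X;\cdot)$ and $\tilde a=\delta^q(u-\oW)(X;\cdot)$.

Consider first $z,z'\in B_1$. We have $u-\oW=v_-$ on $B_2$, and by the definition of $v_-$,
\[
v_-(x+z,t)-v_-(X)\le v(y+z',s)-v(Y)+q\cdot(z-z')+N|z-z'|^2 .
\]
Therefore $\tilde a(z)\le b(z')+\Psi(z-z')$, where $\Psi(z)=N|z|^2$ if $\s\ge1$ and $\Psi(z)=q\cdot z+N|z|^2$ if $\s<1$. In particular $\tilde a\le b$, that is $c\ge a-b$, in $B_1$. The contact with $\varphi$ makes $c^+$ integrable, so $c,\tilde a\in L^1(\mu)$. Let $k=2Ad/(\s\lambda)$, which is at most $1/2$ if $d_0$ is small. Since $k|q|+Nk^2\le C\eta$, Lemma \ref{lem:dilation} yields
\begin{equation}\label{eq:near}
Ad\int_{B_1}|b|\,d\mu\le\lambda\int_{B_1}(b-\tilde a)\,d\mu+C\eta .
\end{equation}

For $|z|\ge1$ we use $u-\oW\le v+|w|$ and $(u-\oW)(X)=v_-(X)\ge v(Y)$ to get
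\[
(u-\oW)(x+z,t)-(u-\oW)(X)-\big(v(y+z,s)-v(Y)\big)\le|w(x+z,t)|+|v(x+z,t)-v(y+z,s)| .
\]
With (ii) and \eqref{eq:L} this gives the first of the bounds
\begin{equation}\label{eq:far}
\int_{|z|\ge1}(\tilde a-b)^+d\mu\le C(\|w\|_*+\eta),\qquad d|q|+d\int_{|z|\ge1}|b|\,d\mu\le C\eta .
\end{equation}
The second follows from (iii) and $|q|\le6\eta/d$.

By \eqref{eq:sub}, ellipticity and (i),
\[
\varphi_t(X)\le\cM^+(p,c)-\lambda\int_{B_1}(b-\tilde a)\,d\mu+\Lambda\int_{|z|\ge1}(\tilde a-b)^+d\mu+Ad(|q|+\|b\|)+\eta .
\]
Now \eqref{eq:near} and \eqref{eq:far} prove \eqref{eq:claim}.

The hypotheses also hold for $-u$ and $-v$, with the operators $-F(X,-p,-a)$ and $-G(X,-p,-a)$. This produces a supersolution $\uW$ of the opposite inequality with $\zeta w-2\eta\le\uW\le\zeta w$. We conclude by Theorem \ref{thm:KS}, with gap $4\eta$.
\end{proof}

For the rest of the section $u$ and $F$ are as in Theorem \ref{thm:main}. Dividing by $B$, we assume $B=1$. Increments $H=(h,-\tau)$ always have $\tau\ge0$, and we write
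\[
w_H=u(\cdot+H)-u .
\]
An estimate holds \emph{locally} if, for each $\ell<1$, it holds at all points of $\cC_\ell$ for all small radii and increments. The constant and the smallness threshold may depend on $\ell$, $A$, the exponents and universal constants. We work with three local estimates.
\begin{itemize}
\item[$(T_\gamma)$] $\|w_H(\cdot,t)\|_{L^1_\s}\le C|H|^\gamma$. This is trivial for $\gamma=0$.
\item[$(R_\beta)$] If $\beta<1$: $|u(x,t)-u(y,t)|\le C|x-y|^\beta$. If $1<\beta<2$: $|Du|\le C$ and $|Du(X)-Du(Y)|\le C|X-Y|^{\beta-1}$.
\item[$(S_\beta)$] $\osc_{Q_{\rho R}(X)}w_H\le C\rho^{\ba}\|w_H-c\|_{X,R}+CR^\beta$ for $|H|\le R$, $\rho\in(0,1]$ and $c\in\R$.
\end{itemize}

\begin{corollary}[Oscillation of the Increments]\label{cor:step}
Assume $(T_\gamma)$ and $(R_{\beta_0})$, with $0<\beta_0<\s$ and $\beta_0\ne1$. Then $(S_\beta)$ holds for every
\[
\beta\le\min\big\{\beta_0+\kappa\min\{\beta_0,1\},\ \s+\gamma\big\}.
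\]
\end{corollary}

\begin{proof}
Let $p_0=Du(X)$ if $\beta_0>1$, and $p_0=0$ otherwise. Define
\[
V(Y)=R^{-\beta_0}\big(u(x+Ry,t+R^\s s)-Rp_0\cdot y\big),
\]
and define $U$ in the same way from $u(\cdot+H)-c$. We apply Lemma \ref{lem:key} to $U$ and $V$ with $d=R^\kappa$ and $\eta=CR^{\beta-\beta_0}$.

The two rescaled operators \eqref{eq:scaling} evaluate $F$ at points within distance $CR$ of each other. By \eqref{eq:F} they differ by at most $Cd(1+|p|+\|a\|)+CR^{\s+\gamma-\beta_0}$. This is (i).

Let $|e|\le d$ and $s\in[-2,0]$. For a small constant $c_1$ and $|y|\le c_1/R$, property $(R_{\beta_0})$ gives
\[
|V(y+e,s)-V(y,s)|\le Cd^{\min\{\beta_0,1\}}(1+|y|)^{(\beta_0-1)^+}.
\]
By $(T_\gamma)$, the region $|y|>c_1/R$ contributes at most $CR^{\s-\beta_0}(R^\gamma+R|p_0|)$ to the $L^1_\s$ norm of this difference. This proves (ii).

Finally, $|V(y+z,s)-V(Y)|\le C|z|^{\beta_0}$ for $Y\in\cC_2$ and $|z|\ge1$. Indeed, use $(R_{\beta_0})$ if $|z|\le c_1/R$, and $|u|\le1$ otherwise. Since $\beta_0<\s$, this gives (iii). Scaling back the conclusion of the lemma gives $(S_\beta)$.
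\end{proof}

The next lemma applies to space and time directions alike. It is a discrete form of the iteration in \cite{CK}, and it needs no a priori regularity.

\begin{lemma}[Iteration]\label{lem:iter}
Let either $H_r=(re,0)$ with $|e|=1$ and $m=1$, or $H_r=(0,-r^\s)$ and $m=\s$. Suppose that $|u|\le1$ and that $(T_\gamma)$ and $(S_\beta)$ hold for the increments $H_r$, where $\gamma\ge0$, $0<\beta\le\s+\gamma$ and $\beta<m+\ba$. Then, locally,
\begin{equation}\label{eq:second}
\osc_{Q_r(X)}w_{H_r}\le Cr^\beta .
\end{equation}
If $\beta<m$, then $|w_{H_r}|\le Cr^\beta$ locally. If $\beta>m$, then the corresponding derivative, $\partial_eu$ or $u_t$, exists and is locally bounded in $C^{0,\beta-m}$.
\end{lemma}

\begin{proof}
Fix $\ell<1$ and let $\varrho(X)=\min\{\ell-|x|,(\ell+t)^{1/\s}\}$ on $\cC_\ell$. Choose $c_0$ so small that the hypotheses apply in $\cC_\ell$ to radii up to $2^{1/m}c_0$, and that $\varrho\ge\varrho(X)/2$ in $Q_{c_0\varrho(X)}(X)$. Given $r_0\in[c_0,2^{1/m}c_0]$, set
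\[
r_k=2^{-k/m}r_0,\qquad v_k=r_k^{-m}w_{H_{r_k}},\qquad \omega_k(X)=\osc_{Q_{r_k}(X)}v_k .
\]
Since $H_{r_{k-1}}=2H_{r_k}$, the function $v_{k-1}$ is the average of $v_k$ and $v_k(\cdot+H_{r_k})$. Hence
\begin{equation}\label{eq:tele}
|v_k-v_{k-1}|\le\omega_k .
\end{equation}
Let $N_k(X)=\varrho(X)^{n+4}r_k^{m-\beta}\omega_k(X)$. From $|u|\le1$ we get $N_k\le4(\varrho/r_k)^\beta$, so $N=\max_{k\le K}\sup_{\cC_\ell}N_k$ is finite for every $K$. We bound it independently of $K$.

Fix $\alpha\in((\beta-m)^+,\ba)$ and $\rho\in(0,1)$. Given $k\le K$ and $X\in\cC_\ell$, write $\varrho=\varrho(X)$ and $R=r_k/\rho$. If $\bar B_{4R}(x)\times[t-2R^\s,t]$ is not contained in $Q_{c_0\varrho}(X)$, then $\varrho\le CR$ and $N_k(X)\le C\rho^{-\beta}$.

Suppose that it is contained, and put $\Theta=N\varrho^{-n-4}r_k^{\beta-m}$. For $r\in[r_k,c_0\varrho]$ let $l\le k$ be the largest index with $r_l\ge r$. By \eqref{eq:tele}, every $Y\in Q_r(X)$ satisfies
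\begin{equation}\label{eq:growth}
|v_k(Y)-v_k(X)|\le\sum_{i=l}^k\big(\omega_i(X)+\omega_i(Y)\big)\le C\Theta\sum_{i=l}^k(r_i/r_k)^{\alpha}\le C\Theta(r/r_k)^\alpha .
\end{equation}
Averaging over $B_{c_0\varrho}(x)$ at time $t$ and using $(T_\gamma)$, we also get
\[
|v_k(X)|\le C\Theta(\varrho/r_k)^\alpha+C\varrho^{-n}r_k^{\gamma-m}.
\]
We estimate $\|v_k-v_k(X)\|_{X,R}$ by \eqref{eq:growth} inside $B_{c_0\varrho}(x)$, and by $(T_\gamma)$ and the last bound outside. Since $\alpha<\s$ and $R\le\varrho$,
\begin{align*}
\|v_k-v_k(X)\|_{X,R}&\le C\Theta\rho^{-\alpha}+CR^\s\varrho^{-n-\s}r_k^{\gamma-m}+C(R/\varrho)^\s|v_k(X)|\\
&\le C\Theta\rho^{-\alpha}+C\rho^{-\s}\varrho^{-n-\s}r_k^{\beta-m}.
\end{align*}
Inserting this in $(S_\beta)$ gives $N_k(X)\le C\rho^{\ba-\alpha}N+C\rho^{-\s}+C\rho^{-\beta}$. This bound now holds in both cases, with $C$ independent of $\rho$ and $K$. Choosing $\rho$ with $C\rho^{\ba-\alpha}\le1/2$, we obtain $N\le C$.

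Every small $r$ equals some $r_k$ for a suitable $r_0$, and $\ell$ is arbitrary, so \eqref{eq:second} follows. Moreover $|v_0|\le C$ and $|v_k-v_{k-1}|\le Cr_k^{\beta-m}$ locally. If $\beta<m$, summing gives $|v_k|\le Cr_k^{\beta-m}$. If $\beta>m$, then $v_k$ converges locally uniformly, with error $Cr_k^{\beta-m}$, to a function whose oscillation in $Q_{r_k}(X)$ is at most $Cr_k^{\beta-m}$. The limit is $\partial_eu$ or $-u_t$ in the sense of distributions. Being continuous, it is the classical derivative.
\end{proof}

\begin{corollary}[Bounded Data]\label{cor:bdd}
Property $(R_\beta)$ holds for all $0<\beta<\min\{\s,1+\ba\}$ with $\beta\ne1$. Moreover, part (a) of Theorem \ref{thm:main} holds.
\end{corollary}

\begin{proof}
After doubling $B$ we may take $\gamma=0$, so $(T_\gamma)$ is available. Estimate \eqref{eq:KS} gives $(R_{\ba})$. Suppose that $(R_{\beta_0})$ holds with $\ba\le\beta_0<\s$. By Corollary \ref{cor:step} and Lemma \ref{lem:iter} in the space directions, $(R_\beta)$ holds for every $\beta\le\beta_0+\kappa\ba$ with $\beta<\min\{\s,1+\ba\}$ and $\beta\ne1$. Finitely many steps prove the first claim.

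Given $\beta$ as in (a), take $\beta_0$ close enough to $\min\{\s,1+\ba\}$. Corollary \ref{cor:step} gives $(S_\beta)$, and we apply Lemma \ref{lem:iter} in the time direction.
\end{proof}

As in \cite{CK}, interior estimates control the part of the tail that lies near $\partial B_1$.

\begin{corollary}[Tails]\label{cor:tail}
If $0<\gamma<\min\{\s,1\}$ and $\|g\|_{C^{0,\gamma}}\le1$, then $(T_\gamma)$ holds. More precisely, for $t>-\ell$ and small $H$,
\begin{equation}\label{eq:layer}
|w_H(x,t)|\le C|H|^\gamma\big(1+\big||x|-1\big|^{-\gamma}\big),\qquad x\in\R^n .
\end{equation}
\end{corollary}

\begin{proof}
If $|H|\ge c\,\big||x|-1\big|$ for a fixed small $c$, then \eqref{eq:layer} follows from $|u|\le1$. In the remaining case, for $|x|>1$ it follows from the hypothesis on $g$. For $|x|<1$ consider
\begin{equation}\label{eq:blow}
\tilde u(Y)=u(x+\varrho y,t+\varrho^\s s),\qquad \varrho=c_\ell(1-|x|),
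\end{equation}
with $c_\ell^\s=(1-\ell)/2$. By \eqref{eq:scaling}, $\tilde u$ satisfies the hypotheses of Corollary \ref{cor:bdd} with the same constants. Hence $|\tilde u(Y)-\tilde u(0)|\le C|Y|^\gamma$ near the origin, which gives \eqref{eq:layer}. Since $\gamma<1$, integration gives $(T_\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) has been proved. In part (b) we have $\gamma<\min\{\s,1\}$, so $(T_\gamma)$ holds.

\emph{Step 1: $\s\ge1+\ba$.} Choose $\beta_0\in(1,1+\ba)$ with $\beta_0+\kappa\ge\s+\gamma$. Corollaries \ref{cor:bdd} and \ref{cor:step} give $(S_{\s+\gamma})$. Since $\gamma<\ba$, Lemma \ref{lem:iter} in the time direction proves (b). In the setting of Theorem \ref{thm:intro} we can take $\beta_0=1+\gamma$. All constants are then uniform for $\s\in[3/2,2)$, because $\beta_0\le5/4$ and $\int_{B_1}|z|^2d\mu$ does not depend on $\s$.

\emph{Step 2: $\s<1+\ba$.} Take $\beta_0<\s$ close to $\s$. Corollary \ref{cor:step} and Lemma \ref{lem:iter} give $(R_{\beta_1})$ for some $\beta_1>\s$. It follows that $X\mapsto\delta u(X;\cdot)\in L^1(\mu)$ is locally bounded and continuous, and so is $Du$ if $\s\ge1$. Thus $\Phi=Fu$ is a continuous function, and $u_t=\Phi$ in the viscosity sense. Testing with $\psi(t)\pm M|x-x_0|^2$ and letting $M\to\infty$, we see that this holds on each line $x=x_0$. So $u$ is a classical solution, and $u_t$ is locally bounded.

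We can now subtract the equations at $X+H$ and $X$. Since $\gamma\le\kappa$, we have locally
\begin{equation}\label{eq:incr}
\cM^-w_H-C|H|^\gamma\le\partial_tw_H\le\cM^+w_H+C|H|^\gamma .
\end{equation}
After rescaling, \eqref{eq:KS} gives $(S_{\s+\gamma})$. If $\s\ge1$, then $\gamma<\ba$, and Lemma \ref{lem:iter} in the time direction proves (b).

\emph{Step 3: $\s<1$.} Now $\beta=\s+\gamma<1+\ba$, so Step 2 and Lemma \ref{lem:iter} give \eqref{eq:second} in all space directions. In particular the second differences in space of $u$, and hence of every $w_H$, are locally bounded by $C|z|^\beta$. Fix $\vartheta$ with
\[
\max\{\s,\gamma\}<\vartheta<\min\{1,\beta\}.
\]
By \eqref{eq:incr}, it suffices to prove that locally
\begin{equation}\label{eq:goal}
\|\delta w_H(X;\cdot)\|\le C|H|^\gamma
\end{equation}
for increments in space and for increments in time. For a fixed small $c$, the region $|z|>c$ contributes at most $C|H|^\gamma$, by $(T_\gamma)$ and the local bound $|w_H|\le C|H|^\gamma$.

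Let $H=(h,0)$. By \eqref{eq:second} and Lemma \ref{lem:marchaud},
\[
|\delta w_H(X;z)|\le C|h|^{\beta-\vartheta}|z|^\vartheta\qquad\text{for }|z|\le|h|\le c .
\]
The left side is symmetric in $h$ and $z$, so it is at most $C|z|^{\beta-\vartheta}|h|^\vartheta$ for $|h|\le|z|\le c$. Since $\beta-\vartheta<\s<\vartheta$, integration against $\mu$ gives \eqref{eq:goal}. Consequently, locally,
\begin{equation}\label{eq:utx}
|u_t(x+h,t)-u_t(x,t)|\le C|h|^\gamma .
\end{equation}

Let $H=(0,-r^\s)$. Integrating \eqref{eq:utx} in time gives $|\delta w_H(X;z)|\le Cr^\s|z|^\gamma$ for $|z|\le c$. For $|z|\le r$, Lemma \ref{lem:marchaud} improves this to $Cr^{\beta-\vartheta}|z|^\vartheta$. Since $\gamma<\s<\vartheta$, integration gives \eqref{eq:goal} again. This completes (b).

\emph{Step 4: part (c).} For increments in time, \eqref{eq:incr} holds directly, and hence so does $(S_{\s+\gamma})$. The proof of Corollary \ref{cor:tail} gives $(T_\gamma)$ for these increments if we use \eqref{eq:KS} in place of Corollary \ref{cor:bdd}. Lemma \ref{lem:iter} in the time direction needs nothing else.
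\end{proof}

\section{Applications}\label{sec:app}

Applied at every distance from $\partial B_1$, the main estimate improves the regularity of the tails. For small orders this is enough to reach the endpoint.

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Normalize the norms of $u,f,g$ to be at most one. Let $\gamma_1=\ba/2$ and $\gamma=\s+\gamma_1$. Then $\s<\gamma<1$ and $\s+\gamma<1+\ba$. Theorem \ref{thm:main}(b) applies with both exponents equal to $\gamma_1$. In particular $u$ is classical, and \eqref{eq:layer} holds with exponent $\gamma_1$.

Consider the functions $\tilde u$ in \eqref{eq:blow}. By \eqref{eq:layer}, their increments are bounded by $C|H|^{\gamma_1}(1+\operatorname{dist}(y,\Sigma)^{-\gamma_1})$, where $\Sigma$ is a sphere of radius at least one. So they satisfy $(T_{\gamma_1})$ with a uniform constant. The proof of Theorem \ref{thm:main}(b) uses the exterior data only through $(T_{\gamma_1})$. Its Step 2 and Lemma \ref{lem:iter} therefore give a bound for $\tilde u_t$ and property $(R_{\s+\gamma_1})$ for $\tilde u$. Scaling back, for $|x|<1$ and $t>-\ell$,
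\[
|u(x+h,t)-u(x,t)|\le C|h|^\gamma(1-|x|)^{-\gamma},\qquad |u_t(x,t)|\le C(1-|x|)^{-\s}.
\]
Both weights are integrable and $g$ is Lipschitz. Hence, locally,
\begin{equation}\label{eq:newtail}
\|w_{(h,0)}(\cdot,t)\|_{L^1_\s}\le C|h|^\gamma,\qquad \|w_{(0,-\tau)}(\cdot,t)\|_{L^1_\s}\le C\tau .
\end{equation}

Since $I$ and $f$ are Lipschitz, \eqref{eq:incr} holds with error $C(|h|+\tau)$. So $(T_\gamma)$ and $(S_{\s+\gamma})$ hold for increments in space. The derivation of \eqref{eq:utx} in Step 3 used only such increments and did not use $\gamma<\s$. Thus \eqref{eq:utx} holds with the present $\gamma>\s$. For $H=(0,-\tau)$, we conclude from \eqref{eq:utx} and \eqref{eq:newtail} that
\[
|u_t(x,t-\tau)-u_t(x,t)|\le\Lambda\|\delta w_H(X;\cdot)\|+C\tau\le C\tau\int_{|z|\le c}|z|^\gamma d\mu+C\tau\le C\tau .\qedhere
\]
\end{proof}

\section{Counterexamples}\label{sec:ex}

For parts (a) and (b) of Theorem \ref{thm:sharp} we choose the solution first and then build an operator for it. This method is due to N.~Nadirashvili and S.~Vl\u adu\c t \cite{NV}; see \cite{Si} for a parabolic version. The examples are constructed for $|t|\le1$ and lose their regularity in time at $t=0$. At the end we replace $t$ by $t+1/4$.

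In these two examples all functions depend on one space coordinate, which we call $x$, and $|X|=\max\{|x|,|t|^{1/\s}\}$. On such functions $\mu$ acts as a constant multiple of $|z|^{-1-\s}dz$ on $\R$. Let $a^e$ be the even part of $a$, and write $\delta^eh=(\delta h)^e$. For $\Lambda\ge1$ set
\[
\cP(a)=\int\big(\Lambda(a^e)^+-(a^e)^-\big)\,d\mu .
\]
This functional is sublinear, $|\cP(a)|\le\Lambda\|a\|$, and $\cP(a)\le\cM^+(0,a)$ with $\lambda=1$. So an infimum of functions $a\mapsto c+\cP(a-b)$ is uniformly elliptic as soon as it is finite at one point. It is an Isaacs operator with even kernels.

Splitting the integral at $|z|=|X|/2$ shows that, for $0\le m<\s$ and $X\ne0$,
\begin{equation}\label{eq:basic}
|h|\le|X|^m\ \text{ and }\ |h_{xx}|\le|X|^{m-2}\ \text{ everywhere}\quad\Longrightarrow\quad\|\delta^eh(X;\cdot)\|\le C|X|^{m-\s}.
\end{equation}

Fix a smooth $1$-periodic function $\phi$, supported in $\mathbb Z+(0,1/2)$, that takes both signs. For $\beta\in(1,2)$ let
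\[
V(x)=|x|^{\beta-1}\phi(\log|x|),\qquad W(x)=|x|^{\beta-\s}\phi\big(\log|x|+\tfrac12\big),\qquad U(x)=\int_0^xV .
\]
Then $U$ is odd, $V$ and $W$ are even, and $VW=0$. Let $\zeta\in C_c^\infty(-1,1)$ be even and equal to $1$ on $[-1/2,1/2]$.

\begin{lemma}\label{lem:sign}
Given $C_0$ there are $L\ge4$ and $c>0$ with the following property. Let $0<r\le1$, $\xi_1,\xi_2\in\R$ and $\Delta=|\xi_1|/r+|\xi_2|/r^\s$, where $\xi_2=0$ unless $\beta>\s$. If
\[
|a(z)-\xi_1V(z)-\xi_2W(z)|\le C_0\Delta r^\beta\qquad\text{for }2r\le|z|\le L/4,
\]
then $\|a^+\|$ and $\|a^-\|$ are both at least $c\Delta r^{\beta-\s}$.
\end{lemma}

\begin{proof}
Suppose that $|\xi_1|\ge\Delta r/2$, and let $T\ge2$. For either sign, $[Tr,e^2Tr]$ contains an interval of length $cTr$ on which $W=0$ and $\pm\xi_1V\ge cT^{\beta-1}\Delta r^\beta$. If $T$ is large and $L=4e^2T$, then $\pm a\ge\Delta r^\beta$ on that interval. If instead $|\xi_2|\ge\Delta r^\s/2$, exchange the roles of $V$ and $W$.
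\end{proof}

\subsection{The Largest Exponent}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Choose $\beta$ with $\max\{1,\s\}<\beta<\min\{2,2\s,\s+\gamma\}$. Then $\beta-1$ and $\beta-\s$ both lie in $(0,\min\{1,\s\})$. Let $\chi=\zeta(x/|t|^{1/\s})$, with $\chi=0$ for $t=0$, and set
\[
u(x,t)=\zeta(x/L)(1-\chi)\big(U(x)+tW(x)\big)+\chi\,t_+^{\beta/\s}.
\]
This function is smooth away from the origin, and $|\partial_x^i\partial_t^ju|\le C_{ij}|X|^{\beta-i-\s j}$ with constants independent of $L\ge4$. In particular $u$ is bounded, Lipschitz and $C^1$, and it is $C^{1,\beta-1}$ in $x$.

Let $a_X=\delta^eu(X;\cdot)$. The pair $(a_X,u_t(X))$ vanishes at $X=0$, because $u(\cdot,0)$ is odd. By \eqref{eq:basic}, applied to $u_x$ and $u_t$, its derivatives in $x$ and $t$ have norms at most $C|X|^{\beta-\s-1}$ and $C|X|^{\beta-2\s}$. Integrating along $\theta\mapsto(\theta x,\theta^\s t)$ bounds the pair itself by $C|X|^{\beta-\s}$.

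Let $X\ne Y$, $r=\max\{|X|,|Y|\}\le1$ and $\Delta=|x-y|/r+|t-s|/r^\s$. Then
\begin{equation}\label{eq:upper}
\|a_X-a_Y\|+|u_t(X)-u_t(Y)|\le C\Delta r^{\beta-\s}.
\end{equation}
Indeed, if $\Delta$ is small, the segment from $Y$ to $X$ stays in $\{|Z|\ge r/2\}$ and we integrate the derivatives. Otherwise we use the bound on the pair.

For $|Z|\le r$ and $2r\le|z|\le L/4$, the formula for $u$ gives
\[
\delta^eu_x(Z;z)=V(z)+O(r^{\beta-1}),\qquad \delta^eu_t(Z;z)=W(z)+O(r^{\beta-\s}),
\]
uniformly in $L$. Integrating along the segment, we can apply Lemma \ref{lem:sign} to $a_X-a_Y$ with $(\xi_1,\xi_2)=X-Y$. This fixes $L$ and gives $\|(a_X-a_Y)^+\|\ge c\Delta r^{\beta-\s}$. By \eqref{eq:upper}, for large $\Lambda$,
\[
u_t(X)-u_t(Y)\le\cP(a_X-a_Y)\qquad\text{for all }|X|,|Y|\le1 .
\]
Therefore $I(a)=\inf_{|Y|\le1}\{u_t(Y)+\cP(a-a_Y)\}$ satisfies $I(a_X)=u_t(X)$. It is uniformly elliptic, $I0=0$, and $u_t=Iu$ classically. Finally, $u_t(0,t)=(\beta/\s)\,t_+^{(\beta-\s)/\s}$ and $\beta-\s<\gamma$.
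\end{proof}

\subsection{Dependence of the Operator on Time}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Choose $\beta\in(1,\s)$ with $(\beta+\kappa)/\s<\nu$. Let $U_0(x)=\zeta(x/L)U(x)$ and $a_x=\delta^eU_0(x;\cdot)$, so that $a_0=0$. For $x,y\in[-1,1]$, with $m=\min\{|x|,|y|\}$ and $r=\max\{|x|,|y|\}$, define
\[
D(x,y)=\begin{cases}\min\{|x-y|,m\}\,m^{\beta-\s-1}&\text{if }m>0,\\ r^{\beta-\s}&\text{if }m=0<r,\end{cases}\qquad D(0,0)=0 .
\]
We use the following elementary fact, valid because $\beta<\s$:
\begin{equation}\label{eq:D}
h_0=0,\quad\|\partial_x^ih_x\|\le|x|^{\beta-\s-i}\ \ (x\ne0,\ i=0,1)\quad\Longrightarrow\quad\|h_x-h_y\|\le2D(x,y).
\end{equation}
Together with \eqref{eq:basic}, it gives $\|a_x-a_y\|\le CD(x,y)$.

As in the previous proof, $a_x-a_y=(x-y)\big(V+O(r^{\beta-1})\big)$ for $2r\le|z|\le L/4$. Lemma \ref{lem:sign} fixes $L$ and gives $\|(a_x-a_y)^\pm\|\ge c|x-y|r^{\beta-\s-1}$. In particular $\|a_x^\pm\|\ge c|x|^{\beta-\s}$. If $r>Mm>0$ for a large constant $M$, the triangle inequality then gives
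\[
\|(a_x-a_y)^\pm\|\ge cm^{\beta-\s}-Cr^{\beta-\s}\ge\tfrac c2m^{\beta-\s}.
\]
If $m=0$ or $r\le Mm$, we use the bound from the lemma directly. In all cases $\|(a_x-a_y)^\pm\|\ge c'D(x,y)$. So we can fix $\Lambda$ such that
\begin{equation}\label{eq:P}
\cP(a_y-a_x)\ge2D(x,y).
\end{equation}

Let $\psi=\epsilon\,t^{(\beta+\kappa)/\s}\zeta(x/t^{1/\s})$ for $t>0$, let $\psi=0$ for $t\le0$, and set $u=U_0+\psi$. For $x\ne0$ put $b_{x,t}=\delta^e\psi(x,t;\cdot)$ and $e_{x,t}=\psi_t(x,t)$. For the index $x=0$ we \emph{define} $b_{0,t}=0$ and $e_{0,t}=0$.

Every $h\in C_c^\infty(\R)$ satisfies $|h(y)|+\|\delta^eh(y;\cdot)\|\le C(1+|y|)^{-1-\s}\le C|y|^{\beta-\s-i}$ for $i=0,1$. By scaling, for $t>0$, $x\ne0$ and $i,j\in\{0,1\}$,
\[
\|\partial_x^i\partial_t^jb_{x,t}\|+|\partial_x^i\partial_t^je_{x,t}|\le C\epsilon\,t^{\kappa/\s-j}|x|^{\beta-\s-i}.
\]
Using \eqref{eq:D} for $j=0$, and integrating in time for $j=1$, we get for $|t|,|s|\le1$
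\begin{align}
\|b_{x,t}-b_{y,t}\|+|e_{x,t}-e_{y,t}|&\le C\epsilon D(x,y),\label{eq:bx}\\
\|b_{x,t}-b_{x,s}\|+|e_{x,t}-e_{x,s}|&\le C\epsilon|t-s|^{\kappa/\s}D(x,0).\label{eq:bt}
\end{align}
Define
\[
J_x(t,a)=e_{x,t}+\cP(a-a_x-b_{x,t}),\qquad I(t,a)=\inf_{|x|\le1}J_x(t,a).
\]
For small $\epsilon$, \eqref{eq:P} and \eqref{eq:bx} give $J_x(t,a_y+b_{y,t})\ge e_{y,t}+D(x,y)$, with equality when $x=y$. Hence $I(t,a_y+b_{y,t})=e_{y,t}$. In particular $I(t,0)=0$, and $I$ is uniformly elliptic.

The case $y=0$ also gives $J_x(t,a)\ge D(x,0)-\Lambda\|a\|$, while $J_0(t,a)\le\Lambda\|a\|$. So the infimum may be restricted to $\{x:D(x,0)\le2\Lambda\|a\|\}$, a set that does not depend on $t$. By \eqref{eq:bt},
\[
|I(t,a)-I(s,a)|\le C|t-s|^{\kappa/\s}\|a\|,
\]
so $I$ is of class $C^\kappa$.

We have shown that $u_t=Iu$ pointwise for $0<|x|<1$, where $u$ is smooth. At $x=0$ no smooth function touches $u$ from either side. Indeed, $\psi(\cdot,t)$ is smooth, $U'(0)=0$, and $U(x)/x^2$ is unbounded above and below near $0$, because $U$ is odd, non-zero and satisfies $U(x/e)=e^{-\beta}U(x)$. Hence $u$ is a viscosity solution. It is bounded, it belongs to the parabolic class $C^{0,1}$, and $u(0,t)=\epsilon\,t_+^{(\beta+\kappa)/\s}$.
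\end{proof}

\subsection{Dependence of the Operator on Space}

The last example uses oscillations at many separated scales, a device familiar from \cite{N}. They make a right-hand side that is almost constant in time act like one that is merely bounded.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
Here $x\in\R^n$ again, and $M$ is an integer. Write $L_kh=\int\delta h\,k\,d\mu$ for any bounded $k(x,z)$, and let $|h|_1$ be the supremum of $|h|+|h_t|$ over $\R^n\times[-1,0]$.

Take $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$, so that $L_1\zeta(0)<0$. Take $\chi\in C_c^\infty(\R)$ with $\chi'(0)=1$ and $\chi(0)=1/L_1\zeta(0)$. The function $h=(\partial_t-L_1)(\zeta\chi)$ vanishes at the origin, and $|h(X)|\le C\min\{|x|+|t|,|X|^{-1}\}$. Set
\[
v=\sum_{i=1}^M2^{-i\s}\zeta(2^ix)\chi(2^{i\s}t),\qquad \bar f=v_t-L_1v=\sum_{i=1}^Mh(2^ix,2^{i\s}t).
\]
Then $v_t(0,0)=M$, $v=0$ for $|x|\ge1$, and $|v|+|\bar f|\le C_0$ on $\R^{n+1}$ with $C_0$ independent of $M$.

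Let $\Phi(x)=T(\cos x_1+\cos2x_1)$ and $E=B_2\setminus B_1$. Since $\cos x_1$ and $\cos2x_1$ have no common zero, $\delta\Phi(x;\cdot)$ never vanishes identically on $E$. Define
\[
k_0(x,z)=\frac{\delta\Phi(x;z)1_E(z)}{\int_E\delta\Phi(x;\cdot)^2\,d\mu}.
\]
Then $L_{k_0}\Phi=1$, and $|k_0|\le1/2$ if $T$ is large. Given $N$ and frequencies $\omega_1,\dots,\omega_N\ge1$ with $\omega_{j+1}\ge2\omega_j$, put
\[
\Phi_j=\omega_j^{-\s}\Phi(\omega_jx),\qquad k_j=k_0(\omega_jx,\omega_jz),\qquad \xi_j=-L_1\Phi_j .
\]
We have $L_{k_j}\Phi_j=1$, the $k_j$ have disjoint supports in $z$, and the $\xi_j$ are bounded independently of the frequencies. Finally, let
\[
S_j=t+\frac1N\sum_{i\le j}(\xi_i-t),\qquad G_j=\frac1N\bar f_t(x,S_{j-1}),
\]
\[
u_j=v+\sum_{i\le j}G_i\Phi_i,\qquad K_j=1+t\sum_{i\le j}k_i,\qquad f_j=\partial_tu_j-L_{K_j}u_j,
\]
where the sums start at $i=1$. Thus $S_0=t$ and $f_0=\bar f$.

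By Taylor's formula,
\[
\big|\bar f(x,S_j)-\bar f(x,S_{j-1})-G_j(\xi_j-t)\big|_1\le C_MN^{-2},
\]
with $C_M$ independent of $N$ and of the frequencies. Fix $N\ge C_M$. Next,
\[
f_j-f_{j-1}=\partial_t(G_j\Phi_j)-tL_{k_j}u_{j-1}-t\sum_{i<j}L_{k_i}(G_j\Phi_j)-(L_1+tL_{k_j})(G_j\Phi_j).
\]
Let $\omega_j\to\infty$ with the earlier frequencies fixed. Then $G_j$ and $u_{j-1}$ are fixed smooth functions with bounded derivatives. The first three terms tend to zero in $|\cdot|_1$. Indeed, $\Phi_j\to0$ uniformly, as does $D\Phi_j$ when $\s>1$; the support of $k_j$ shrinks to $z=0$; and the earlier $k_i$ vanish near $z=0$. For the last term we use
\[
|\delta(G_j\Phi_j)-G_j\delta\Phi_j-\Phi_j\delta G_j|\le C\omega_j^{-\s}\min\{|z|,1\}\min\{\omega_j|z|,1\}\le C\omega_j^{-\s/2}\min\{|z|,1\}|z|^{\s/2},
\]
and the same bound for $\partial_tG_j$. The last function of $z$ is $\mu$-integrable, and $-(L_1+tL_{k_j})\Phi_j=\xi_j-t$. So we can choose the frequencies successively to have
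\[
|f_j-f_{j-1}-G_j(\xi_j-t)|_1+|G_j\Phi_j|_1\le1/N .
\]
Summing in $j$ gives $|f_N-\bar f(x,S_N)|_1\le2$ and $|u_N-v|_1\le1$. But $S_N=\frac1N\sum_i\xi_i$ does not depend on $t$, so $|f_N|_1\le C_0+2$. Moreover $|u_N|\le C_0+1$, $|\partial_tu_N|\le1$ for $|x|\ge1$, and $\partial_tu_N(0,0)\ge M-1$. Since $M$ is arbitrary, division by $C_0+2$ finishes the proof.
\end{proof}

\section{Appendix}

The first lemma is the non-local substitute for the matrix inequality of \cite{IL}.

\begin{lemma}\label{lem:dilation}
Let $a,b\in L^1(B_1,\mu)$ satisfy $a(z)\le b(z')+\Psi(z-z')$ for all $z,z'\in B_1$, where $\Psi(0)=0$. Then, for $k\in(0,1)$,
\[
\frac{\s k}2\int_{B_1}|b|\,d\mu\le\int_{B_1}(b-a)\,d\mu+2\int_{B_1}|\Psi(kz)|\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $\theta=1-k$ and $E=\int|\Psi(kz)|\,d\mu$, with all integrals taken over $B_1$. The hypothesis gives
\[
a^+(z)\le b^+(\theta z)+|\Psi(kz)|,\qquad b^-(z)\le a^-(\theta z)+|\Psi(-kz)| .
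\]
By the homogeneity and symmetry of $\mu$, we get $\int a^+\le\theta^\s\int b^++E$ and $\int b^-\le\theta^\s\int a^-+E$. Adding these,
\[
(1-\theta^\s)\int(b^++a^-)\,d\mu\le\int(b-a)\,d\mu+2E .
\]
Finally, $1-\theta^\s\ge\s k/2$, and $|b|\le b^++a^-$ because $a\le b$.
\end{proof}

The second is a standard passage from second to first differences.

\begin{lemma}\label{lem:marchaud}
Let $0<\vartheta<\min\{1,\beta\}$. Suppose that $|w(x+z)-w(x)|\le r^\beta$ for $|z|\le r$, and that $|w(x+2z)-2w(x+z)+w(x)|\le|z|^\beta$ for $|z|\le r/2$. Then
\[
|w(x+z)-w(x)|\le C_\vartheta\,r^{\beta-\vartheta}|z|^\vartheta\qquad\text{for }|z|\le r.
\]
\end{lemma}

\begin{proof}
Choose $j\ge0$ with $r/2<2^j|z|\le r$. Iterating $|w(x+z)-w(x)|\le\frac12|w(x+2z)-w(x)|+|z|^\beta$, we get
\[
|w(x+z)-w(x)|\le2^{-j}r^\beta+\sum_{i<j}2^{-i}(2^i|z|)^\beta\le r^{\beta-\vartheta}|z|^\vartheta\Big(2+\sum_{i\ge0}2^{-i(1-\vartheta)}\Big).\qedhere
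\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KS}]
Let $\Omega_k=C_1M8^{-k\ba}$ with $C_1\ge2$. We construct nested intervals $[m_k,M_k]$ of length $\Omega_k+\eta$ that contain the values of $\uW$ and $\oW$ on $Q_{8^{-k}}$. This implies the theorem. For $k=0$ we take an interval containing $[-M,M]$, and hence all the values on the strip.

Suppose that the intervals have been found up to $k$, and let $r=8^{-k}/2$. Define
\[
W_1(Y)=\big(M_k-\oW(ry,r^\s s)\big)^+,\qquad W_2(Y)=\big(\uW(ry,r^\s s)-m_k\big)^+ .
\]
For $s\in[-1,0]$, taking positive parts changes nothing when $|y|<2$. Let $|y|\ge2$, and let $j$ satisfy $8^{-j-1}\le r|y|<8^{-j}$, with $j=0$ if $r|y|\ge1$. Then the change is at most $\Omega_j-\Omega_k\le\Omega_k((4|y|)^{\ba}-1)$. Since $r^\s M\le\Omega_k/C_1$, it follows that
\[
\partial_sW_i\ge\cM^-W_i-(C_1^{-1}+\epsilon_0)\Omega_k\ \text{ in }Q_1,\qquad \epsilon_0=\Lambda\int_{|z|\ge1}\big((8|z|)^{\ba}-1\big)\,d\mu .
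\]
Also $W_1+W_2\ge\Omega_k$ in $Q_1$. So one of the $W_i$ is at least $\Omega_k/2$ on half of $B_{1/4}\times[-1,-2^{-\s}]$. For that index, Theorem \ref{thm:WH} gives
\[
\inf_{Q_{1/4}}W_i\ge(c-C_1^{-1}-\epsilon_0)\Omega_k
\]
with a universal $c>0$. As $\ba\to0$ we have $\epsilon_0\to0$. For large $C_1$ and small $\ba$, the right side is therefore at least $(1-8^{-\ba})\Omega_k=\Omega_k-\Omega_{k+1}$. We obtain $[m_{k+1},M_{k+1}]$ by moving the corresponding endpoint inward by $\Omega_k-\Omega_{k+1}$.
\end{proof}

\end{document}
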